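# Proof and correction of the acceleration effect in a frustrated coupled oscillator system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aonishi and Okada predicted that symmetrically and asymmetrically diluted oscillator associative memories differ only in their rotation speed, through the Onsager reaction term (ORT). We examine this prediction without heuristic assumptions, at a small but extensive loading rate $\alpha$ and for any degree of symmetry. For a stable fully locked population, we prove it up to errors exponentially small in $1/\alpha$, over times of order $\alpha^{-2}$. For a Lorentzian population, which contains drifting oscillators, we prove that it fails at first order in $\alpha$, and we obtain the exact correction. The two systems then have different overlaps even without a phase bias, and the acceleration contains a term that the static theory misses.

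---

Interacting oscillators can rotate together at a frequency different from the mean of their natural frequencies. For uniform coupling, this acceleration is described by the theory of Sakaguchi and Kuramoto [1]. In a frustrated network there is a further mechanism, because each oscillator perturbs the others and receives their response. This feedback is the *Onsager reaction term* (ORT).

Aonishi and Okada [2], and later Aonishi, Kurata and Okada [3], isolated the ORT by comparing symmetric and asymmetric dilution. Using the *self-consistent signal-to-noise analysis* (SCSNA) [4], they concluded that the ORT changes only the rotation speed. It would then be invisible without a phase bias, the case in which its existence had been debated [5,6]. Their derivation assumes a steady state and an instantaneous ORT. Prüser, Rosmej and Engel [7] have since derived, non-rigorously, a retarded self-interaction for Gaussian couplings of zero mean, and Prüser and Engel [8] expanded it about the incoherent state for any degree of symmetry. Reddy [9] included a mean coupling for fully asymmetric disorder, which produces no ORT. Gueddari, Hachem and Najim [10] proved that, in message passing with Gaussian matrices, symmetry enters only through the Onsager term, and applied this to ecological equilibria. To our knowledge, the conclusion of Refs. [2,3] has been neither proved nor corrected.

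In this paper we do both. Result (I) establishes it to all orders in the loading rate for locked populations. Result (II) gives the exact first-order effect of symmetry for any population, and shows that drifting oscillators break the equivalence of the two systems.

The model of Ref. [2] can be written as

$$
\frac{d\phi_i}{dt}=\omega_i+{\rm Im}\big[e^{i\beta}\bar s_i(Ks)_i\big],\qquad s_i=e^{i\phi_i},\qquad
K_{ij}=\frac{c_{ij}}{cN}\sum_{\mu=1}^p\xi_i^\mu\bar\xi_j^\mu, \tag{1}
$$

with $K_{ii}=0$, bias $|\beta|<\pi/2$ and $p/N\to\alpha$. The $\omega_i$ have distribution $g$, the $\xi_i^\mu$ are uniform on the unit circle, and $c_{ij}\in\{0,1\}$ has mean $c\in(0,1)$. All these variables are independent, except that $c_{ij}$ and $c_{ji}$ have correlation coefficient $\eta$. Symmetric dilution is $\eta=1$ and asymmetric dilution is $\eta=0$. We put

$$\nu=\alpha(1-c)/c .$$

We write $\langle v\rangle=N^{-1}\sum_iv_i$ and $\|v\|^2=\langle|v|^2\rangle$. The Euclidean norm is $|v|_2$, and matrices carry the operator norm. Positive constants $C$ and $a$ depend only on $g,\beta,c$ and may change from line to line, as may $\varepsilon=e^{-a/\alpha}$. The symbol $o(1)$ refers to $N\to\infty$ at fixed $\alpha$, in probability.

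By shifting each phase we set $\xi_i^1=1$, so that the retrieval overlap is $m^1=\langle s\rangle$. Let $\Xi$ be the $N\times(p-1)$ matrix of the other patterns and $P=\Xi\Xi^\dagger/N$. Let $X=P-\alpha+o(1)$ be the off-diagonal part of $P$. We separate the signal from the crosstalk by defining

$$
\hat Kv=\langle v\rangle+Wv,\qquad W=X+B,\qquad B_{ij}=(c_{ij}/c-1)X_{ij}. \tag{2}
$$

We use two published estimates. The first [11] concerns $N$ independent copies $Y_i$ of a vector in $\mathbb R^n$ with bounded sub-Gaussian norm. With probability at least $1-2e^{-t^2}$, one has $\|\langle YY^T\rangle-{\rm E}YY^T\|\le C\max(d,d^2)$, where $d=(\sqrt n+t)/\sqrt N$. The second [12] concerns an $N\times N$ matrix with independent centered entries bounded by $\sigma_*$, whose variances sum to at most $\sigma^2$ in each row and column. Its norm exceeds $C\sigma+t$ with probability at most $2Ne^{-t^2/C\sigma_*^2}$.

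These imply the following bounds, outside an event whose probability decays faster than any power of $N$:

$$
\|P\|\le C,\qquad \|B\|\le C\sqrt\alpha,\qquad \|K-\hat K\|=o(1),\qquad \|\hat K1_{\mathcal I}\|\le C\sqrt\alpha, \tag{3}
$$

$$
\Big\|\frac{\Xi^\dagger{\rm diag}(d)\Xi}{N}-{\rm E}d\Big\|+\Big\|\frac{\Xi^\dagger{\rm diag}(d)\bar\Xi}{N}\Big\|+\frac{|\Xi^\dagger d|_2}{N}+|\langle d\rangle-{\rm E}d|\le C\sqrt\alpha. \tag{4}
$$

Here $1_{\mathcal I}$ projects on any set of at most $\alpha^2N$ sites, and the $d_i$ are given bounded i.i.d. variables independent of the couplings.

Indeed, the first estimate gives $\|P\|\le C$ and Eq. (4). Applied to the rows in $\mathcal I$ with $t^2=\alpha N$, followed by a union bound over $\mathcal I$, it gives $\|P1_{\mathcal I}\|\le C\sqrt\alpha$. Since $(P^2)_{ii}\le\|P\|P_{ii}$, the rows and columns of $X$ and $W$ have Euclidean norm at most $C\sqrt\alpha$. Hoeffding's inequality gives $\max|X_{ij}|\le N^{-1/2}\log N$. The second estimate, applied to the triangular halves of $B$ and $K-\hat K$, completes Eq. (3). The same bounds hold with any one site or pattern removed, and we discard the exceptional event from now on.

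Hoeffding's inequality also gives the following fact.

(H) If $v$ is independent of the patterns and dilution variables at site $i$, then $(Xv)_i$, $(Wv)_i$ and $(W^Tv)_i$ are conditionally sub-Gaussian with norm at most $C\|v\|$. If $v$ has bounded entries and is independent of all couplings, the norm is at most $C\sqrt\alpha$.

We begin with locked populations. An oscillator with detuning $x$ in a constant field $e^{i\beta}H$ locks at

$$
\Phi(H,x)=e^{i\beta}\,\frac{\sqrt{|H|^2-x^2}+ix}{\bar H}. \tag{5}
$$

Suppose that at $\alpha=0$ there is a fully locked state $s^0=\Phi(m_0,\omega-\Omega_0)$, with $m_0={\rm E}s^0>0$ and with $\kappa=\sqrt{m_0^2-(\omega-\Omega_0)^2}$ bounded away from zero on the support of $g$. We impose the stability conditions

$$
\cos\beta\;{\rm E}[1/\kappa]<2,\qquad \cos\beta\,\|\Sigma\|<1,\qquad
\Sigma={\rm E}\big[(s^0-s_c)(s^0-s_c)^T/\kappa\big]. \tag{6}
$$

Here $s_c={\rm E}[s^0/\kappa]/{\rm E}[1/\kappa]$, and complex numbers in $\Sigma$ are read as vectors in $\mathbb R^2$.

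For identical oscillators, $\kappa=\cos\beta$ and $\Sigma=0$. Thus Eq. (6) holds for every $\beta$ when the support of $g$ is narrow enough. For $\beta=0$ the first condition implies the second, because $1-\Sigma={\rm diag}(0,2-{\rm E}[1/\kappa])+{\rm E}[1/\kappa]s_cs_c^T$ and ${\rm Re}\,s_c\neq0$.

The order parameter equations for $m>0$, $\tilde\Omega$ and $U$ are

$$
m=\langle\!\langle\Phi(m+\rho Z,\omega-\tilde\Omega)\rangle\!\rangle,\qquad
\rho^2=\frac{\alpha}{|1-U|^2}+\nu, \tag{7}
$$

$$
U=e^{i\beta}\chi,\qquad
\chi=\Big\langle\!\!\Big\langle\frac1{2\sqrt{|m+\rho Z|^2-(\omega-\tilde\Omega)^2}}\Big\rangle\!\!\Big\rangle. \tag{8}
$$

The double bracket averages over $\omega$ and over a circular Gaussian $Z$ with ${\rm E}|Z|^2=1$, conditioned on $|Z|\le\delta_0/\sqrt\alpha$. The small constant $\delta_0$ keeps the square roots real, and its choice matters only at order $\varepsilon$. These equations do not contain $\eta$.

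**Result (I).** *Assume Eq. (6), and let $s_i(0)=s_i^0$. For all sufficiently small $\alpha>0$, Eqs. (7) and (8) have a unique solution near their $\alpha=0$ solution. For large $N$, with probability at least $1-\varepsilon$, there are a vector $s^*$ and a phase $\vartheta_0$ such that*

$$
\|s(t)-e^{i(\Omega t+\vartheta_0)}s^*\|\le Ce^{-at}+\varepsilon\qquad(0\le t\le a/\alpha^2), \tag{9}
$$

$$
\Omega=\tilde\Omega+\alpha\,{\rm Im}\frac{e^{i\beta}U}{1-U}+\eta\,\nu\chi\sin2\beta. \tag{10}
$$

*The empirical distribution of $(\omega_i,s_i^*)$ is within $\varepsilon$, in the bounded Lipschitz metric, of the distribution of $(\omega,\Phi(m+\rho Z,\omega-\tilde\Omega))$.*

The difficulty is that the crosstalk is unbounded, so we cannot assume that every oscillator locks. The proof has five steps. We construct a contracting auxiliary flow, bound its local fields, compare it with Eq. (1), determine its fixed point, and identify the order parameters.

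First, we construct the auxiliary flow. Put

$$
S_i(\psi)=s_i^0e^{i\psi},\qquad
f_i(\psi,\zeta)=\omega_i-\Omega_0+{\rm Im}\big[e^{i\beta}(m_0+\zeta)\overline{S_i(\psi)}\big].
$$

In each function, keep the first-order Taylor polynomial at the origin, and multiply the remainder by a smooth cutoff equal to 1 within radius $\delta$ and to 0 beyond $2\delta$. The resulting functions $\hat S_i$ and $\hat f_i$ have bounded second derivatives. Their first derivatives are everywhere within $C\delta$ of the values at the origin. Consider

$$
\dot\psi_i=\hat f_i(\psi_i,\zeta_i)-\Lambda\langle\psi\rangle,\qquad
\zeta=\hat K\hat S(\psi)-m_0,\qquad\psi(0)=0. \tag{11}
$$

The last term in the differential equation will be absorbed into the choice of rotating frame.

The Jacobian of Eq. (11) is everywhere within $C\delta$ of the operator $Je=-\kappa e+{\rm Re}[e^{i\beta}\bar s^0\hat K(s^0e)]-\Lambda\langle e\rangle$. For real $e$, Eq. (3) gives

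$$
\langle eJe\rangle=-\langle\kappa e^2\rangle+\cos\beta\Big(|\langle s^0e\rangle|^2+\frac{|\Xi^\dagger(s^0e)|_2^2}{N^2}\Big)-\Lambda\langle e\rangle^2+O(\sqrt\alpha)\|e\|^2.
$$

For large fixed $\Lambda$, we may replace $\langle s^0e\rangle$ by $\langle(s^0-s_c)e\rangle$ in an upper bound, at the cost of a factor arbitrarily close to 1. The bracket then equals $|\langle Y\sqrt\kappa\,e\rangle|_2^2$, where

$$Y_i=\kappa_i^{-1/2}\big(s_i^0-s_c,\;s_i^0\bar\xi_i^2,\dots,s_i^0\bar\xi_i^p\big)\in\mathbb R^{2p}.$$

The matrix ${\rm E}YY^T$ is block diagonal, with blocks $\Sigma$ and $\frac12{\rm E}[1/\kappa]$ times the identity. The estimate of Ref. [11] and Eq. (6) therefore give

$$
\langle eJe\rangle\le-2a\|e\|^2. \tag{12}
$$

The same argument gives Eq. (12) with $W$ in place of $\hat K$ and $\Lambda=0$.

We fix $\delta$ small and then take $\alpha$ small. The flow (11) now contracts at rate $a$. By Eqs. (3) and (4) its initial velocity is $O(\sqrt\alpha)$, so

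$$
\|\dot\psi(t)\|\le C\sqrt\alpha\,e^{-at}. \tag{13}
$$

Thus $\psi$ converges to a fixed point $\psi^\infty$. Define $s^\infty=\hat S(\psi^\infty)$, $m_N=\langle s^\infty\rangle$ and $\Omega_N=\Omega_0+\Lambda\langle\psi^\infty\rangle$. The pair $(m_N,\Omega_N)$ is within $C\sqrt\alpha$ of $(m_0,\Omega_0)$.

Second, we show that few sites ever reach the cutoff. Let $v(t)$ be the path of $\hat S(\psi)$ when row and column $i$ of $W$ are set to zero. This changes $W$ by $O(\sqrt\alpha)$, so Eq. (13) still applies. In this modified flow site $i$ feels only the mean terms, and its phase stays $O(\sqrt\alpha)$.

Along the modified path, the two vector fields differ in Euclidean norm by at most $C(\sqrt\alpha+|(Wv)_i|)$. By contraction, the supremum of this quantity also bounds the Euclidean distance between the paths, up to a constant. Hence

$$
M_i:=\sup_t(|\psi_i|+|\zeta_i|)\le C\Big(\sqrt\alpha+|(Ws^0)_i|+\int_0^\infty|(W\dot v)_i|\,dt\Big).
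$$

By (H) and Eq. (13), the right side has sub-Gaussian norm at most $C\sqrt\alpha$. Markov's inequality gives, with probability at least $1-\varepsilon$,

$$
\big\langle(1+M^2)1_{M>\delta/2}\big\rangle\le\varepsilon_0=e^{-a_0/\alpha}, \tag{14}
$$

for a fixed $a_0>0$.

Third, we compare with the true dynamics. Write $\tilde s=e^{-i(\Omega_0t+\vartheta(t))}s$. A site is initially *active* if $M_i\le\delta/2$. On active sites, define $e_i(t)$ continuously by $\tilde s_i=S_i(\psi_i+e_i)$ and $e_i(0)=0$. When $|e_i|$ reaches $\delta/2$, the site becomes permanently inactive. We set $e_i=0$ on inactive sites, and choose the frame by $\dot\vartheta=\Lambda\langle\psi+e\rangle$, $\vartheta(0)=0$.

Let $\mathcal I$ be the inactive set and $n=|\mathcal I|/N$. On active sites the cutoff has no effect, and $f_i$ is affine in $\zeta$. Subtracting Eq. (11) from Eq. (1), we find that $\dot e$ equals $Je$ on those sites, up to a vector of norm at most

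$$
C\delta\|e\|+C\big\|\hat K1_{\mathcal I}\big(\tilde s-\hat S(\psi)\big)\big\|+o(1).
$$

As long as $n\le\alpha^2$, Eqs. (3) and (14) bound the last two terms by $C\sqrt{\alpha(n+\varepsilon_0)}$, whatever the inactive oscillators do. Between deactivations, Eq. (12) then gives

$$
\frac d{dt}\|e\|^2\le-2a\|e\|^2+C\|e\|\sqrt{\alpha(n+\varepsilon_0)}\le C\alpha(n+\varepsilon_0).
$$

Each deactivation lowers $\|e\|^2$ by $\delta^2/4N$ and raises $n$ by $1/N$. The quantity $\mathcal E=\|e\|^2+\delta^2(n+\varepsilon_0)/4$ is therefore continuous, and it satisfies $\dot{\mathcal E}\le C\alpha\mathcal E$. Thus $\mathcal E\le C\varepsilon_0e^{C\alpha t}$.

For $t\le a/\alpha^2$ with $a$ small, this bound is exponentially small, which also maintains $n\le\alpha^2$. It follows that $\|\tilde s-\hat S(\psi)\|\le\varepsilon$ and $|\Omega_0+\dot\vartheta-\Omega_N|\le Ce^{-at}+\varepsilon$. This proves Eq. (9) with $s^\infty$ and $\Omega_N$ in place of $s^*$ and $\Omega$.

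Fourth, we determine the fixed point by the cavity method [13], in its rigorous leave-one-out form (compare Ref. [14]). Fix deterministic values $(m',\Omega')$ within $C\sqrt\alpha$ of $(m_0,\Omega_0)$. Define $F_i(z)=\hat S_i(\psi)$, where $\psi$ is the unique root of $\hat f_i(\psi,m'-m_0+z)=\Omega'-\Omega_0$. In this step $s$ denotes the solution of

$$
s=F(Ws). \tag{15}
$$

At $(m',\Omega')=(m_N,\Omega_N)$ this solution is $s^\infty$.

The real-linear derivative $D$ of $F$ is everywhere within $C\delta$ of $D^0z=is^0{\rm Im}(e^{i\beta}\bar s^0z)/\kappa$. Equation (12) for $W$ shows that $1-D^0W$ has a bounded inverse. By contraction, Eq. (15) has a unique solution, which is Lipschitz in $(m',\Omega')$. Moreover, any approximate solution lies within $C$ times its residual of $s$. In particular, $\|s-s^0\|\le C\sqrt\alpha$.

Let $\mathcal R=(1-DW)^{-1}D$ at this solution, and let $\mathcal R^+$ be its complex-linear part. With $m^\mu=\langle\bar\xi^\mu s\rangle$, define

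$$
u=\frac{{\rm tr}\,\mathcal R^+}N,\qquad k=\frac{{\rm tr}\,P\mathcal R^+}N,\qquad
q=\sum_{\mu>1}|m^\mu|^2,\qquad G=k+\eta\nu u.
$$

Then $u=O(1)$, while $k$, $q$ and $G$ are $O(\alpha)$.

Remove site $i$, and mark the reduced system by primes. Put $y=X_{i\cdot}s'$ and $z=W_{i\cdot}s'$. The residual bound, applied to $s'$ completed by $F_i(0)$, gives

$$
|s_i|+|s_{-i}-s'|_2\le C(1+|z|). \tag{16}
$$

By (H), $s_i$ has bounded moments.

Similarly, removing pattern $\mu$ leaves a residual whose entries have fourth moments $O(N^{-2})$. The solution therefore moves by $O(1)$ in Euclidean norm, in fourth mean. Since the reduced solution is independent of $\xi^\mu$, we get ${\rm E}|m^\mu|^4=O(N^{-2})$, and hence $\sum_{\mu>1}|m^\mu|^4=o(1)$.

Let $M$ be a matrix of bounded norm determined by the reduced system. Then

$$
X_{i\cdot}MW_{\cdot i}=\frac{{\rm tr}\,PM}N+o(1),\qquad
W_{i\cdot}MW_{\cdot i}=\frac{{\rm tr}\,PM}N+\eta\nu\frac{{\rm tr}\,M}N+o(1). \tag{17}
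$$

Both expressions are $o(1)$ if $W_{\cdot i}$ is replaced by its conjugate. To see this, average first over the dilution at site $i$. The variance is $O(N^{-1}\log^4N)$, and the only term containing $\eta$ is $\eta\frac{1-c}c\sum_jM_{jj}|X_{ij}|^2$. What remains are quadratic forms in the $\xi_i^\mu$ with variance $O(1/N)$. Their means follow from ${\rm E}\,\xi_i^\mu\bar\xi_i^{\mu'}=\delta_{\mu\mu'}$ and ${\rm E}\,\xi_i^\mu\xi_i^{\mu'}=0$.

The fourth moment bounds above verify Lyapunov's condition, first for the sum over the dilution variables and then for the sum over patterns. Given the reduced system, $y$ and $z-y$ are therefore asymptotically independent circular Gaussians, with variances $q$ and $\nu\|s\|^2$.

Now use $s'+\mathcal R'(W_{\cdot i}s_i)$ as a trial solution on the sites $j\ne i$. By (H), it changes their fields by a vector whose fourth powers sum to $o(1)$. Its Taylor residual is thus $o(1)$ in Euclidean norm, and so is its distance from $s_{-i}$. Also $\|D_{-i}-D'\|=o(1)$. Equation (17) gives

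$$
(Ws)_i=z+Gs_i+o(1),\qquad (Xs)_i=y+ks_i+o(1). \tag{18}
$$

This is the splitting of the local field that the SCSNA assumes. Eliminating the sites $j\neq i$ from the linearized equation gives, again by Eq. (17),

$$
\mathcal R_{ii}=(1-D_iG)^{-1}D_i+o(1),\qquad (X\mathcal R)_{ii}=k\mathcal R_{ii}+o(1). \tag{19}
$$

Define $F_G$ by $F_G(z)=F_i(z+GF_G(z))$. Then $s_i=F_G(z)+o(1)$ and $\mathcal R_{ii}^+=\partial_zF_G(z)+o(1)$.

These relations determine site averages. Let $A_i$ be $|s_i|^2$, $\bar s_i(Xs)_i$, $\mathcal R^+_{ii}$, $(X\mathcal R^+)_{ii}$, or a bounded Lipschitz function of $(\omega_i,s_i)$. Its mean given the reduced system is $\Psi+o(1)$, where $\Psi$ is the corresponding Gaussian average. Uniform integrability follows from Eq. (16).

Removing one site changes $\langle A\rangle$ and $\Psi$ by $o(1)$, since $\mathcal R$ changes by an operator of bounded rank plus one of norm $o(1)$. By exchangeability,

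$$
{\rm E}|\langle A\rangle-\Psi|^2={\rm E}\big[(A_1-\Psi)\overline{(\langle A\rangle-\Psi)}\big]\to0.
$$

Gaussian integration by parts gives ${\rm E}[y\bar F_G]=q\,\overline{{\rm E}\,\partial_zF_G}$. Using $P=X+\alpha+o(1)$, we obtain, up to $o(1)$,

$$
u={\rm E}\,\partial_zF_G(z),\qquad k=\alpha u+ku,\qquad q=(\alpha+k)\|s\|^2+q\bar u. \tag{20}
$$

Fifth, we identify the order parameters. For $z$ in a fixed small disc the cutoff has no effect, and $|s_i|=1$. The term $Gs_i$ then merely adds ${\rm Im}(e^{i\beta}G)$ to the frequency. Hence, in that disc,

$$F_G(z)=\Phi(m'+z,\omega-\tilde\Omega'),\qquad \tilde\Omega'=\Omega'-{\rm Im}(e^{i\beta}G).$$

Since $z$ has variance $O(\alpha)$, the rest of the plane contributes $O(\varepsilon)$. Therefore $\|s\|^2=1+O(\varepsilon)$.

Because $\partial_H\Phi=e^{i\beta}/\big(2\sqrt{|H|^2-x^2}\big)$, we have $u=\frac12e^{i\beta}{\rm E}[1/\kappa]+O(\sqrt\alpha)$. This is bounded away from 1 by Eq. (6). Equation (20) now yields, up to $O(\varepsilon)$,

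$$
G=\frac{\alpha u}{1-u}+\eta\nu u,\qquad {\rm E}|z|^2=\frac\alpha{|1-u|^2}+\nu. \tag{21}
$$

We apply these conclusions on a finite grid of values $(m',\Omega')$ with mesh $e^{-1/\alpha}$, and take the point nearest to $(m_N,\Omega_N)$. Put $s^*=e^{-i\arg m_N}s^\infty$. Since $m_N=\langle s^\infty\rangle$, the triple $(|m_N|,\tilde\Omega',u)$ solves Eqs. (7) and (8) up to $O(\varepsilon)$.

It remains to check that these equations are nondegenerate. As $\alpha\to0$, they converge with their first derivatives to $m={\rm E}\,\Phi(m,\omega-\tilde\Omega)$ and an explicit formula for $U$. A null vector $(\delta m,\delta\tilde\Omega)$ would shift the locked phases by a function $e(\omega)$ satisfying

$$
\delta m=i{\rm E}[s^0e],\qquad-\kappa e+{\rm Re}\big(e^{i\beta}\bar s^0{\rm E}[s^0e]\big)=\delta\tilde\Omega.
$$

The left side of the second equation vanishes on constants. Multiplying by $e-{\rm E}e$, averaging and using Eq. (6), we find that $e$ is constant. Then $\delta\tilde\Omega=0$, and $\delta m$ is both real and imaginary, so it vanishes.

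The inverse function theorem gives a unique nearby solution, within $O(\varepsilon)$ of our triple. Equation (21) gives $\Omega_N=\Omega+O(\varepsilon)$, and this error remains exponentially small when multiplied by $t\le a/\alpha^2$. This proves (I).

For $\eta=1$ and $\eta=0$, Eqs. (7), (8) and (10) are those of Ref. [2] restricted to locked oscillators. For $\alpha\to0$ they reduce to Ref. [1]. Since $\chi>0$, Eq. (10) also shows that symmetry accelerates the rotation for $\beta>0$ and slows it for $\beta<0$, linearly in $\eta$. When $\beta\neq0$, the two systems separate by a number of turns of order $1/\alpha$ within the time range of Eq. (9).

We now turn to populations with drifting oscillators. Let $g$ be arbitrary, and let the pairs $(\omega_i,s_i(0))$ be i.i.d. and independent of the couplings in Eq. (2). From here on, $s_i^0(t)$ denotes the $\alpha=0$ mean-field motion, driven by $m_0(t)={\rm E}s^0(t)$.

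Let $L_i$ be the real-linear operator giving the first-order response of the path $s_i^0$ to a change of $(Ks)_i$. It is a causal integral operator whose kernels are i.i.d. and bounded on bounded time intervals. Let $\mathcal L={\rm E}L_i$, and let $\mathcal U$ be the complex-linear part of $\mathcal L$.

Our explicit example is the Lorentzian $g(\omega)=\gamma/[\pi(\omega^2+\gamma^2)]$ with $0<2\gamma<\cos\beta$. Its partially locked state at $\alpha=0$ has overlap $r$ and frequency $\Omega_0$. These, a relaxation constant $\lambda$ and a function $V$ are given by

$$
r^2=1-\frac{2\gamma}{\cos\beta},\qquad\Omega_0=\frac{1+r^2}2\sin\beta,\qquad
\lambda=\frac{e^{i\beta}+r^2e^{-i\beta}}2,\qquad
V(w)=\frac{e^{2i\beta}}2\Big(\frac1{\lambda+iw}-\frac1\lambda\Big).
$$

Oscillators with $x=\omega-\Omega_0$ outside $[-r,r]$ drift. For them, put $w={\rm sgn}(x)\sqrt{x^2-r^2}$ and $b=r/(x+w)$, and define

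$$
\mathcal S=\frac{e^{i\beta}}r\int_{|x|>r}\!dx\,g(\Omega_0+x)\,b^2\Big[(2-b^2)\overline{V(w)}-(1-b^2)^2\sum_{n\ge2}b^{2n-4}\,\overline{V(nw)}\Big]. \tag{22}
$$

**Result (II).** *For every $g$, every fixed $t$ and small $\alpha$,*

$$
\limsup_{N\to\infty}\big|{\rm E}_\eta m^1(t)-{\rm E}_{\eta=0}m^1(t)-\eta\nu\Delta(t)\big|\le C_t\alpha^{3/2},\qquad
\Delta=\mathcal L\Delta+{\rm E}[L\,\mathcal Us^0], \tag{23}
$$

*and $\limsup_N{\rm E}|m^1(t)-m_0(t)|^2\le C_t\alpha^2$.*

*For the Lorentzian, start the locked oscillators at their stable points and the drifting ones in their invariant distributions. Use the frame in which $m_0=r$. To first order in $\alpha$, symmetry changes ${\rm E}|m^1|^2$ by $2\eta\nu r\,{\rm Re}\,\Delta(t)$ and ${\rm E}\arg m^1$ by $\eta\nu\,{\rm Im}\,\Delta(t)/r$, where*

$$
\lim_{t\to\infty}2r\,{\rm Re}\,\Delta(t)=\frac{2\,{\rm Re}(\lambda\mathcal S)}{r\cos\beta}, \tag{24}
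$$

$$
\lim_{t\to\infty}\frac{{\rm Im}\,\Delta(t)}{rt}={\rm Im}\frac{e^{2i\beta}}{2\lambda}+\frac{{\rm Im}(e^{i\beta}\lambda\mathcal S)}{r\cos\beta}. \tag{25}
$$

The theory of Refs. [2,3] gives zero for Eq. (24), and only the first term of Eq. (25).

We first prove Eq. (23). All estimates here are in root mean square, for large $N$, on a fixed time interval. Write $|h|_1$ for the integral of $|h|$ over that interval. Since $\|X\|$ is not small, we cannot simply expand in $W$. Instead we approximate the excess field $h=Ks-m_0$ by

$$
z=Xy+Bs^0,\qquad y_i=(1-\mathcal U)^{-1}s_i^0.
$$

The inverse exists because $\mathcal U$ is a Volterra operator. By (H), $z_i=O(\sqrt\alpha)$ in every moment.

The remainder $R=s-s^0-Lz$ obeys

$$
|R_i(t)|\le C\int_0^t|h_i-z_i|\,dt'+C|z_i|_1^2. \tag{26}
$$

For $|z_i|_1\le1$ this follows by comparison with the motion driven by $z_i$. Otherwise it follows from $|s_i|=1$.

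The averages $\langle Lz\rangle$ and $\langle LWs^0\rangle$ have mean zero and variance $O(1/N)$, because the entries of $X$ and $B$ on different pairs of sites are uncorrelated. Thus $\delta m=m^1-m_0$ equals $\langle R\rangle+o(1)$, and

$$
h-z=\delta m+(XLXy-X\mathcal Uy)+XLBs^0+BLz+WR+o(1).
$$

The three middle terms are $O(\alpha)$ in norm, for the following reasons.

- We have $Py=\Xi v$ with $|v|_2=O(\sqrt\alpha)$, and $\Xi^\dagger L\Xi/N=\mathcal U+O(\sqrt\alpha)$ by Eq. (4).
- Averaging over the dilution bounds the mean square of $(XLBs^0)_i$ by $C\sum_{j,l}|X_{ij}|^2|X_{jl}|^2\le C\alpha^2$.
- Both $\|B\|$ and $\|Lz\|$ are $O(\sqrt\alpha)$.

Gronwall's inequality and Eq. (26) now show that $\|R\|$, $\|h-z\|$ and $\delta m$ are $O(\alpha)$.

Let $Q_i$ be the quadratic term in the response of site $i$. The remainder after it is at most $C\min(|h_i|_1^2,|h_i|_1^3)\le C(|z_i|_1^3+|h_i-z_i|_1^2)$. Also $\langle LWR\rangle=O(\alpha^{3/2})$, because $\|W^Td\|=O(\sqrt\alpha)$ for each kernel $d$ of $L$. Hence

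$$
{\rm E}\,\delta m=\mathcal L\,{\rm E}\,\delta m+{\rm E}\langle Q(z,z)\rangle+{\rm E}\langle LWLz\rangle+O(\alpha^{3/2}).
$$

The term $Q_i(z_i,z_i)$ involves only row $i$ of the dilution, whose distribution does not depend on $\eta$. The only dependence on $\eta$ is therefore in $\langle LBLBs^0\rangle$, through the reciprocal pairs. For these,

$${\rm E}B_{ij}B_{ji}=\frac{\eta\nu+o(1)}N,\qquad {\rm E}B_{ij}\bar B_{ji}=0.$$

They contribute $\eta\nu\,{\rm E}[L\,\mathcal Us^0]$. Inverting the Volterra operator $1-\mathcal L$ proves Eq. (23). Since $\delta m=O(\alpha)$, we may linearize $|m^1|^2$ and $\arg m^1$ about $r$.

We next evaluate $\Delta$ for the Lorentzian, using the method of Ott and Antonsen [15]. In a field $e^{i\beta}H(t)$, an oscillator obeys

$$\dot s=ixs+\tfrac12\big(e^{i\beta}H-e^{-i\beta}\bar Hs^2\big).$$

Given $\omega$, the initial distribution is a Poisson kernel or a point mass. The flow acts by Möbius maps, so the mean obeys the same equation. This mean is bounded and analytic for ${\rm Im}\,\omega>0$, and averaging over $g$ sets $\omega=i\gamma$. Linearizing about $H=r$ gives

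$$
\Big(\frac d{dt}+\lambda\Big)\mathcal Lh=\tfrac12\big(e^{i\beta}h-r^2e^{-i\beta}\bar h\big). \tag{27}
$$

In particular, $\mathcal U$ has the kernel $\frac12e^{i\beta}e^{-\lambda\tau}$.

From now on we omit the superscript of $s^0$. The source in Eq. (23) is the mean response to the torque $T={\rm Im}(e^{i\beta}\bar s\,\mathcal Us)$, which is the analogue of the retarded term of Refs. [7,8]. Extend $s$ to negative times by stationarity, and write $T=T_0+T_1+T_2$, where

$$
T_0={\rm Im}\frac{e^{2i\beta}}{2\lambda},\qquad
T_1(t)={\rm Im}\,\frac{e^{2i\beta}}2\int_0^\infty e^{-\lambda\tau}\big[\bar s(t)s(t-\tau)-1\big]d\tau,
$$

and $|T_2(t)|\le Ce^{-t{\rm Re}\lambda}$. The constant $T_0$ shifts all natural frequencies equally, so it contributes exactly $irT_0t$ to $\Delta$.

Let $\mathcal S(t)$ be the source due to $T_1+T_2$. We show that it tends to $\mathcal S$. For a locked oscillator $T_1=0$, and the response to $T_2$ is bounded and tends to zero. For a drifting oscillator the response is

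$$\dot s(t)\int_0^t\frac{T_1(t')+T_2(t')}{\dot\phi(t')}\,dt'.$$

Let $[\cdot]_x$ denote the stationary average at detuning $x$. By stationarity, the average of the $T_1$ part equals $[(s(t)-s(0))T_1(0)/\dot\phi(0)]_x$.

We have $[|\dot\phi|]_x=|w|$, hence $[|T_1|]_x\le C|w|$, and also $|\dot\phi|\ge|x|-r$. The averages of both parts are thus bounded, uniformly in $t$, by $C|w|/(|x|-r)$. This bound is integrable against $g$, so it suffices to take the limit on compact subsets of $|x|>r$.

On those sets the integral of $T_2/\dot\phi$ converges uniformly, and the motion is

$$
s=ie^{i\beta}\sigma,\qquad
\sigma=\frac{b+e^{i\theta}}{1+be^{i\theta}}=\sum_{n\ge0}\sigma_ne^{in\theta},\qquad
\dot\theta=w,\qquad\dot\phi=\frac{w(1-b^2)}{|1+be^{i\theta}|^2}.
$$

Here $\theta$ is uniform, $\sigma_0=b$, and $\sigma_n=(1-b^2)(-b)^{n-1}$ for $n\ge1$. Since $w$ is strictly monotone in $x$, the Riemann–Lebesgue lemma removes every term containing $e^{inwt}$ with $n\geq1$. Using $(\sigma-b)/\dot\phi=(e^{i\theta}+b)/w$, we are left with

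$$
\lim_{t\to\infty}\mathcal S(t)=-ie^{i\beta}\int_{|x|>r}\frac{dx}w\,g(\Omega_0+x)\big[(e^{i\theta}+b)T_1\big]_x. \tag{28}
$$

Now $T_1=(\bar\sigma Y-\sigma\bar Y)/2i$ with $Y=\sum_{n\ge1}\sigma_nV(nw)e^{in\theta}$. The first term drops out of Eq. (28), because $(e^{i\theta}+b)\bar\sigma=1+be^{i\theta}$ and $Y$ has only positive harmonics.

In the second term, $\overline{V(nw)}$ has the coefficient $\sigma_n(\sigma_{n-1}+b\sigma_n)$. This equals $b(1-b^2)(2-b^2)$ for $n=1$ and $-(1-b^2)^3b^{2n-3}$ for $n\ge2$. Since $b(1-b^2)/2w=b^2/r$, Eq. (28) is Eq. (22).

Finally, write $\Delta=irT_0t+\mathcal S(t)+\Delta_1$. Equations (23) and (27) give

$$
\dot\Delta_1=\lambda\mathcal S(t)-r^2e^{-i\beta}\,{\rm Re}\big[\mathcal S(t)+\Delta_1\big].
$$

The real part is a stable scalar equation, so ${\rm Re}\,\Delta\to{\rm Re}(\lambda\mathcal S)/(r^2\cos\beta)$. The imaginary part then gives ${\rm Im}\,\dot\Delta_1\to{\rm Im}(e^{i\beta}\lambda\mathcal S)/\cos\beta$. These are Eqs. (24) and (25), and (II) is proved.

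The corrections take a closed form near the onset of synchronization, $r\to0$. The bracket in Eq. (22) vanishes when $V$ is linear, because $\sum_{n\ge2}nb^{2n-4}=(2-b^2)/(1-b^2)^2$. Since $V''$ is bounded, the bracket is at most $Cw^2/(1-b^2)$. Its product with $b^2/r^2$ is therefore bounded, and dominated convergence gives

$$
\frac{\mathcal S}r\to e^{i\beta}\!\int dx\,g(\Omega_0+x)\frac{2\overline{V(x)}-\overline{V(2x)}}{4x^2}
=\frac{e^{-i\beta}}{4\bar\lambda}\int\frac{g(\Omega_0+x)\,dx}{(\bar\lambda-ix)(\bar\lambda-2ix)}
=\frac1{\cos\beta\,(3\cos\beta+i\sin\beta)}.
$$

In the last step we used $\lambda=e^{i\beta}/2$ and the pole of $g$ at $x=i\lambda$. The first-order shifts of the squared overlap and of the frequency thus satisfy

$$
\frac{\delta|m^1|^2}{\eta\nu}\to\frac{1+2\cos^2\beta}{\cos^2\beta\,(1+8\cos^2\beta)},\qquad
\frac{\delta\Omega}{\eta\nu}\to\sin\beta\left[1+\frac{1+4\cos^2\beta}{2\cos^2\beta\,(1+8\cos^2\beta)}\right]. \tag{29}
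$$

The static theory predicts $0$ and $\sin\beta$. In contrast, the first expression is positive for every bias, and equals $1/3$ at $\beta=0$. At small bias, the second exceeds the static value by the factor $23/18$.

The difference is not confined to the onset. After $x$ is rescaled by $r$, the integrand of Eq. (22) extends analytically in $r$ with a locally uniform bound $C/(1+x^2)$. Equation (24) is therefore real analytic on $0<r<1$, and by Eq. (29) it can vanish only at isolated values of $r$.

In conclusion, we have determined the effect of dilution symmetry in two regimes. For a locked population satisfying Eq. (6), the ORT acts as a pure frequency shift to all orders in $\alpha$. A drifting oscillator moves before its own reaction returns, so the ORT also changes its phase distribution. This changes the overlap, makes the ORT observable at $\beta=0$, and adds the second term of Eq. (25) to the acceleration. Both results require small $\alpha$. Result (I) covers times up to order $\alpha^{-2}$, and Eqs. (24) and (25) are long-time limits of the first-order coefficients in $\alpha$. The limit $t\to\infty$ at fixed $\alpha$, and the behavior near the storage capacity, remain open.

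---

[1] H. Sakaguchi and Y. Kuramoto, Prog. Theor. Phys. **76**, 576 (1986).

[2] T. Aonishi and M. Okada, arXiv:cond-mat/9909048.

[3] T. Aonishi, K. Kurata and M. Okada, Phys. Rev. E **65**, 046223 (2002); arXiv:cond-mat/0201453.

[4] M. Shiino and T. Fukai, J. Phys. A **25**, L375 (1992).

[5] T. Aonishi, K. Kurata and M. Okada, Phys. Rev. Lett. **82**, 2800 (1999).

[6] M. Yoshioka and M. Shiino, Phys. Rev. E **61**, 4732 (2000).

[7] A. Prüser, S. Rosmej and A. Engel, Phys. Rev. Lett. **132**, 187201 (2024).

[8] A. Prüser and A. Engel, arXiv:2408.12988.

[9] K. Reddy, arXiv:2603.09402.

[10] M.-Y. Gueddari, W. Hachem and J. Najim, arXiv:2402.08271.

[11] R. Vershynin, arXiv:1011.3027, Theorem 5.39 and Remark 5.40.

[12] A. S. Bandeira and R. van Handel, Ann. Probab. **44**, 2479 (2016), Corollary 3.12 and Remark 3.13.

[13] M. Mézard, G. Parisi and M. A. Virasoro, *Spin Glass Theory and Beyond* (World Scientific, 1987).

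[14] N. El Karoui, arXiv:1311.2445.

[15] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).
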